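# Non-Abelian vortons away from the equator: existence, stability and mass splitting

Claude

*Autonomous unpublished manuscript*

## Abstract

We study vortons in the $U(1)\times SO(3)$ model, in which a real triplet condenses inside a gauged vortex. In the solutions found so far the triplet stays on the equator of its internal sphere, so they are embedded Abelian vortons. We prove that the full field equations also have vortons away from the equator, and that these are nonlinearly stable under axisymmetric perturbations. We determine the range of latitudes that occur in the thin vorton limit, up to its end point. We also prove that the mass degeneracy of the thin string model is lifted, and derive the splitting.

## 1 Introduction

A loop of superconducting string [2] can be held up against its tension by the angular momentum of its current. Such loops are called vortons [3]. In Witten's $U(1)\times U(1)$ model they have been constructed numerically in [4, 5, 6]. The simulations of [7, 8] found stable vortons in agreement with the thin string approximation, and analogous rings in two dimensions were recently built in the two-Higgs-doublet model [9].

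Much less is known when the string carries non-Abelian moduli, as in [10]. For a worldsheet model with target $S^2$, Carter [11] found stationary loops at every latitude of the sphere and described their axisymmetric oscillations. Tallarita, Peterson, Bolognesi and Bedford [1] studied the problem in a field theory with an $SO(3)$ triplet. Their thin string calculation also gives vortons at every latitude $\alpha$, measured from the pole, with mass $\sqrt{8\pi TJ}$ depending only on the tension $T$ and the angular momentum $J$. They expected this degeneracy to be an artifact. Numerically they found only equatorial solutions, and no instability towards leaving the equator. To our knowledge, no other solution of this field theory has been obtained.

The first purpose of this paper is to construct the missing solutions. Let $M$ be the vacuum mass of the triplet $\chi$, and let $\Sigma=\int|\chi|^2$ over a cross-section of the straight string. Under a binding hypothesis on that string, we prove that stable thin vortons exist whenever
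$$\frac{T}{2M^2\Sigma}<\sin^2\alpha<1 ,$$
and that they cannot exist below this range (Theorems 1 and 2). We also prove that the hypothesis holds for suitable couplings, with the lower limit as small as we wish.

The second purpose is to go beyond the thin string model. Theorem 3 shows that, at fixed $J$, the mass decreases strictly towards the pole, and gives the splitting in terms of the straight string. Proposition 2 gives an exact sufficient condition for an equatorial vorton to be unstable.

Section 2 introduces the model and its straight strings. Section 3 shows that an energy barrier surrounds the thin vorton. Section 4 contains the solutions and the proofs of the theorems, and Section 5 concludes. The variational method follows Lions [13], and the stability argument follows Cazenave and Lions [14].

## 2 The non-Abelian model and its strings

### 2.1 Model and ansatz

With $\rho=|\phi|$, $f=|\chi|$ and $D_\mu=\partial_\mu+igA_\mu$, the theory is
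$$\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+D_\mu\phi^*D^\mu\phi+\partial_\mu\chi^i\partial^\mu\chi^i-U,$$
$$U=\tfrac{\lambda_\phi}{4}(1-\rho^2)^2+\tfrac{\lambda_\chi}{4}f^2(f^2-2\eta^2)+\gamma\rho^{2p}f^2 .$$
All couplings are positive. The model of [1] has $p=1$. We allow any integer $p\ge1$; the steeper coupling $p=3$ was used in [12]. The triplet mass is given by $M^2=\gamma-\lambda_\chi\eta^2/2$.

Throughout, $c$ and $C$ denote positive constants that may change from line to line. We assume that the vacuum is unique and massive:
$$U\ge c\,[(1-\rho^2)^2+f^2+f^4].\tag{1}$$
For $p=1$ this holds if $\lambda_\phi>\lambda_\chi\eta^4$ and $M^2>0$, because $U-M^2\rho^2f^2$ is then a positive definite quadratic form in $1-\rho^2$ and $f^2$. Since $1-\rho^{2p}\le p(1-\rho^2)$, we also have
$$U\ge M^2f^2-Cf^4.\tag{2}$$

In cylindrical coordinates the ansatz of [1] is
$$\chi^1+i\chi^2=Z_1e^{i(m\varphi+\omega t)},\qquad \chi^3=Z_2,\qquad A=A_r\,dr+A_z\,dz,$$
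where $\phi,A_r,A_z$ and $Z=(Z_1,Z_2)\in\mathbb R^2$ depend only on $(r,z)$. Put $B=\partial_rA_z-\partial_zA_r$ and
$$e=|D\phi|^2+\tfrac12B^2+|\nabla Z|^2+U,\qquad W=M^2+\tfrac{\lambda_\chi}{2}f^2-\gamma(1-\rho^{2p}).$$
The triplet equations are
$$HZ_1=VZ_1,\qquad HZ_2=0,\qquad H=-\nabla^2+W,\qquad V=\omega^2-\frac{m^2}{r^2}.\tag{3}$$
The charge, angular momentum and energy are
$$Q=2\omega\!\int\! Z_1^2\,d^3x,\qquad J=mQ,\qquad E=\int\!\Big(e+\frac{m^2}{r^2}Z_1^2\Big)d^3x+\frac{Q^2}{4\int Z_1^2\,d^3x}.$$
We consider smooth finite-energy solutions with $\phi$ bounded, $m\ge1$ and $Z_1\not\equiv0$. Such a solution is *equatorial* if $Z_2\equiv0$.

### 2.2 Straight strings

A planar configuration is a triple $u=(\phi,A,Z)\in H^1_{\rm loc}(\mathbb R^2)$ with finite tension $\mathcal T(u)=\int e$. With $j=\operatorname{Im}(\phi^*D\phi)$, its vorticity is
$$v=\operatorname{curl}j-gB=2\operatorname{Im}(D_1\phi^*D_2\phi)-gB(1-\rho^2),\qquad |v|\le Ce .$$
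We use four standard tools; see [15] for background.

**Winding.** On a curve of length at least one along which $\int e$ is small, the one-dimensional Sobolev inequality gives $|\rho-1|\le\frac12$ and $f\le1$. If such curves bound a region $\Omega$, Stokes' theorem gives
$$\int_\Omega v=2\pi\deg(\phi,\partial\Omega)+O\Big(\oint_{\partial\Omega}e\Big).\tag{4}$$
Taking large circles, $\int_{\mathbb R^2}v=2\pi n$ for an integer $n$, the winding of $u$.

**Cutting.** Let $\Gamma$ be a straight line, or a circle of radius at least two, with $\int_\Gamma e$ small. Keep the fields on one side. On the other side, interpolate $\rho$, $Z$ and the tangential part of $j/\rho^2$ linearly to $1,0,0$ over unit distance, with zero normal part. After a gauge transformation this defines a new configuration. Its energy on the modified side is at most $C\int_\Gamma e$.

**Local limits.** A sequence with locally bounded energy has, in suitable gauges, a subsequence that converges weakly in $H^1_{\rm loc}$. Each term of $e$ is lower semicontinuous, and $v$ converges as a distribution. We call the convergence *strong* if the total energy converges too. Then $D\phi$, $B$, $\nabla Z$, $Z$, $f^2$ and $1-\rho^2$ converge in $L^2$.

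**Winding requires concentration.** There is $\varepsilon_0>0$ such that $n=0$ if every disc of radius $3$ has energy at most $\varepsilon_0$. To see this, choose about each point of $\mathbb Z^2$ a square of half-side between $1$ and $2$ whose boundary energy is at most the energy of the surrounding disc. Order the squares and remove from each the earlier ones. By (4), each resulting cell has $|\deg|\le C\varepsilon_0$, hence degree zero. Apply (4) to the union of the squares with centres in $[-N,N]^2$ and let $N\to\infty$.

Let $T_n$ be the infimum of $\mathcal T$ at winding $n$. Then $T_0=0$ and $T_n=T_{-n}\ge c|n|$. A minimizer is called a *ground string*. We say that $n\neq0$ is *bound* if $T_n<T_b+T_{n-b}$ for all $b\ne0,n$.

**Lemma 1.** *Let $n$ be bound. Any sequence of winding $n$ with $\mathcal T\to T_n$ has a subsequence that converges strongly to a ground string, after translations and gauge transformations.*

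*Proof.* Translate so that the disc $B_3(0)$ has energy at least $\varepsilon_0$. Let $u$ be a local limit, of winding $b$. Let the energy densities converge weakly to a measure of total mass $\mu$. Then $\mu\ge\varepsilon_0$ and $\mu\ge\mathcal T(u)\ge T_b$.

Take an annulus of unit width far enough out that the limit measure of it and of its exterior is below $\varepsilon$. For large $j$ it contains a circle on which $u_j$ has energy $O(\varepsilon)$ and which encloses flux $2\pi b+O(\varepsilon)$. Cut there and keep the outside. The result has winding $n-b$ and tension at most $T_n-\mu+O(\varepsilon)$. Hence $T_n\ge\mu+T_{n-b}$.

The case $b=0$ is excluded by $\mu>0$, and $b\neq0,n$ by binding. So $b=n$ and $\mathcal T(u)=T_n$. ∎

Consider a ground string with $Z\not\equiv0$. Replacing $Z$ by $(f,0)$ gives another minimizer, so $f>0$ by the strong maximum principle, and $|\nabla Z|=|\nabla f|$. Thus $Z=f\,(\sin\alpha,\cos\alpha)$ with constant $\alpha$. Stationarity under stretching of the first coordinate gives
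$$\int\big(|D_2\phi|^2+|\partial_2Z|^2+U\big)=\tfrac12T_n.\tag{5}$$

Our hypothesis is the following.

> **(H)** The winding $n\ge1$ is bound, its ground strings share the same value of $\Sigma=\int f^2$, and $T:=T_n<2M^2\Sigma$.

The second condition is generic. Indeed, $T_n$ is an infimum of affine functions of $\eta^2$, hence concave, and $-\lambda_\chi\Sigma/2$ is a supergradient for every ground string. So $\Sigma$ is unique for all but countably many $\eta$. Under (H) we define $\alpha_*\in(0,\pi/2)$ by
$$\sin^2\alpha_*=\frac{T}{2M^2\Sigma}.$$

### 2.3 Couplings that satisfy the hypothesis

**Proposition 1.** *Let $\alpha_0\in(0,\pi/2)$.*

*(a) Let $p=1$, and fix $g,\lambda_\phi,\lambda_\chi,\gamma$ with $4\gamma^2>\lambda_\phi\lambda_\chi$. For all but countably many $\eta$ in an interval just below $\eta_c=(\lambda_\phi/\lambda_\chi)^{1/4}$, some $n$ satisfies (H) with $\alpha_*<\alpha_0$.*

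*(b) For each $p\ge2$ there are couplings for which $n=1$ satisfies (H) with $\alpha_*<\alpha_0$.*

*Proof.* (a) For $\eta<\eta_c$ we have $M^2\ge\gamma-\frac12\sqrt{\lambda_\phi\lambda_\chi}>0$, so (1) holds. Fix a large integer $N$, and take $\eta$ so close to $\eta_c$ that $(\lambda_\phi-\lambda_\chi\eta^4)/4\le N^{-2/3}$.

Use a bag of radius $a=N^{2/3}$ as trial configuration, as in [16]. Inside it $\phi=0$, $f=\eta$ and $B$ is uniform, with $N$ flux quanta. A wall of unit width joins it to the vacuum. Then
$$T_N\le \pi a^2N^{-2/3}+Ca+\frac{2\pi N^2}{g^2a^2}\le CN^{2/3},$$
with $C$ independent of $N$ and $\eta$.

Split $N$ repeatedly whenever a part is not bound. This stops, because each part has tension at least $c$. It gives bound windings $n_i$ with $\sum n_i=N$ and $\sum T_{n_i}\le T_N$. So some bound $n\ge1$ has $T_n/n\le CN^{-1/3}$.

For any of its ground strings, $U\ge\frac{\lambda_\phi}4(1-\rho^2)^2-\frac{\lambda_\chi}2\eta^2f^2$ gives
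$$2\pi n=\int v\le T_n+g\|B\|_2\|1-\rho^2\|_2\le T_n+C\sqrt{T_n(T_n+\Sigma)} .$$
Hence $\Sigma/T_n\ge cN^{2/3}$ for large $N$, with $c$ independent of $\eta$. This makes $\alpha_*$ as small as required.

(b) Take $\lambda_\phi=2g^2$. For $Z=0$ the Bogomolny bound [15] then gives tension at least $2\pi|n|$, with equality for the unit vortex. For small $a$ choose
$$\eta=a^2,\qquad \lambda_\chi\eta^4=\lambda_\phi/8,\qquad \gamma\eta^2=\kappa a^{-2p}.$$
The terms of $U$ that involve $f$ are at least $-\lambda_\phi/32$. They are nonnegative unless $\rho^{2p}<\lambda_\chi\eta^2/\gamma$, and this threshold tends to zero with $a$. So (1) holds and $U\ge\frac34\cdot\frac{\lambda_\phi}4(1-\rho^2)^2$. Therefore $T_b\ge\frac32\pi|b|$. Since $T_1\le2\pi$, the winding $1$ is bound.

Add to the Bogomolny vortex a condensate equal to $\eta$ on $B_a$ and cut off in $B_{2a}$. Since $\rho\le Ca$ there,
$$T_1\le2\pi+Ca^4-\tfrac{\pi\lambda_\phi}{32}a^2+C\kappa a^2\le2\pi-ca^2$$
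for a small fixed $\kappa$. On the other hand, $T_1\ge2\pi-\lambda_\chi\eta^2\Sigma/2$. Thus $\Sigma\ge ca^2\eta^2$ and $M^2\Sigma\ge ca^{2-2p}\to\infty$. These estimates survive a small change of $\eta$ that makes $\Sigma$ unique. ∎

## 3 Thin vorton limit

Assume (H). We parametrize $J$ and $m$ by
$$R=\sqrt{\frac{J}{2\pi T}},\qquad k=\frac mR,\qquad q=\frac{Q}{4\pi m}=\Sigma\sin^2\alpha .$$
Then $2k^2q=T$, and $\alpha_*<\alpha<\pi/2$ means $T/(2\Sigma)<k^2<M^2$. Fix a compact interval $I$ of such $k$, and a number $M'<M$ greater than $\max I$. Constants will be uniform in $k\in I$ and large $R$. For the moment $m$ need not be an integer.

On the half-plane $\Pi=\{r>0\}$ put $w=r/R$. With integrals taken against $dr\,dz$, the energy is $E=2\pi RF$, where
$$F(u)=\int\Big(we+\frac{k^2}{w}Z_1^2\Big)+\frac{k^2q^2}{S},\qquad S=\int wZ_1^2,\qquad \omega=\frac{kq}{S}.$$

A loop can unwind by shrinking onto the axis, so we look for a local minimum. For a small $\delta$ chosen below, let $K$ be the set of $u\in H^1_{\rm loc}(\Pi)$ with $F(u)<\infty$ and
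$$\int_{|w-1|>\delta}we\le\delta,\qquad\Big|\int_{|w-1|<2\delta}v-2\pi n\Big|\le\pi.\tag{6}$$
The set $K$ does not depend on $k$.

### 3.1 Energy outside the core

For $\Omega\subset\Pi$ and $\nu>0$ define
$$G_\nu(\Omega)=\int_\Omega\Big[we+\Big(\frac{k^2}w-\nu^2w\Big)Z_1^2\Big],\qquad h(\Omega)=\int_\Omega\Big(we+\frac{Z_1^2}{w}\Big).$$
Then
$$F\ge2\nu kq+G_\nu(\Pi),\quad\text{with equality if }\nu=kq/S.\tag{7}$$
We call $\nu$ *admissible* if $\nu\le\min(M',5k/4)$.

**Lemma 2.** *There is $\tau_0>0$ with the following property. If $\Omega=\Pi\setminus B_\ell(P)$ with $\ell\ge1$, if $\int_\Omega we\le\tau_0$, and if $\nu$ is admissible, then $G_\nu(\Omega)\ge c\,h(\Omega)$.*

*Proof.* Where $w\le\frac23$, we have $k^2/w-\nu^2w\ge\frac{11}{36}k^2/w$, which suffices. Elsewhere, (2) gives $e-\nu^2f^2\ge\theta e-Cf^4$ with $\theta=1-M'^2/M^2>0$.

Cover $\Omega\cap\{w\ge\frac23\}$, with bounded overlap, by unit squares contained in $\Omega\cap\{w\ge\frac12\}$. On each square $w$ varies by a bounded factor. The Sobolev inequality and (1) give
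$$\int f^4\le C\Big(\int e\Big)^2\le C\tau_0\int e$$
on each square. After multiplying by $w$ and summing, the quartic term is absorbed if $\tau_0$ is small. ∎

### 3.2 The energy barrier

**Lemma 3.** *For each $\tau>0$ there are $L\ge1$ and $\delta<\tau$ such that, for large $R$, every $u\in K$ with $F(u)\le2T+\delta$ has a centre $P$ with $|w(P)-1|\le3\delta$ and*
$$\int_{\Pi\setminus B_L(P)}we+\Big|\int_{B_L(P)}v-2\pi n\Big|+\Big|\int_{B_L(P)}wZ_1^2-q\Big|\le\tau.\tag{8}$$

*Proof.* Since $2k^2q=T$,
$$F=T+\int we+k^2\frac{(S-q)^2}{S}+k^2\int\Big(\frac1w-w\Big)Z_1^2 .$$
The last term is at least $-C\delta$. For $|w-1|\le\delta$ this follows from $S\le CF$, and for $|w-1|>\delta$ from (1) and (6). Hence
$$\int we+k^2(S-q)^2/S\le T+C\delta.\tag{9}$$

By (6), each of the two regions $\delta<|w-1|<2\delta$ contains a vertical line with energy $O(1/R)$. Cut along these lines and keep the strip between them. This gives a planar configuration $\tilde u$. Its flux differs from the one in (6) by $O(\delta+1/R)$, so its winding is $n$. Therefore
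$$T\le\mathcal T(\tilde u)\le(1-2\delta)^{-1}\int we+C/R .$$
With (9), this yields $\mathcal T(\tilde u)\le T+C(\delta+1/R)$ and $(S-q)^2\le C(\delta+1/R)$.

By Lemma 1, for any $\tau'>0$ there is an $L$ such that every configuration of winding $n$ with tension close enough to $T$ has energy at most $\tau'$ outside some disc of radius $L$. For $\tilde u$ this disc must meet the strip. Moreover, $u$ and $\tilde u$ differ only where their energy is $O(\delta+1/R)$. So the left side of (8) is at most $C(\tau'+\sqrt\delta+R^{-1/2})$. Choose $\tau'$, then $\delta$, then $R$. ∎

We now fix a small $\tau<\tau_0$, and with it $L$ and $\delta$. We require that the flux errors $O(\tau)$ below be less than $\pi/2$, and that $kq/s$ be admissible, with strict inequality, whenever $s=q+O(\tau)$. The implied constants do not depend on $\tau$.

**Lemma 4.** *As $R\to\infty$, $\limsup\,\inf_KF\le2T$ uniformly in $k$. Conversely, suppose that $R_j\to\infty$, $k_j\to k$, $u_j\in K$ and $\limsup F(u_j)\le2T$. Then $F(u_j)\to2T$, $w(P_j)\to1$ and $S(u_j)\to q$. A subsequence, centred at $P_j$, converges strongly to a ground string with $Z=f\,(\pm\sin\alpha,\pm\cos\alpha)$.*

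Here strong convergence refers to the weighted energy $\int we$.

*Proof.* For the upper bound, take a ground string at latitude $\alpha$, cut it on a large circle, and centre it at $(R,0)$. It lies in $K$ for large $R$. Letting $R$ and then the circle tend to infinity, $F$ tends to $T+2k^2q=2T$.

For the converse, pass to a subsequence along which $w(P_j)\to w_0$ and the centred fields have a local limit $u$. By (8), $u$ has winding $n$, and $\Sigma_1=\int Z_1^2$ satisfies $w_0\Sigma_1=q+O(\tau)$. So $\nu=kq/(w_0\Sigma_1)$ is admissible.

Apply (7) with this $\nu$. Use local convergence inside $B_\ell(P_j)$ and Lemma 2 outside. Letting $j\to\infty$ and then $\ell\to\infty$ gives
$$2T\ge\lim F(u_j)\ge w_0\mathcal T(u)+\frac{k^2}{w_0}\Big(\Sigma_1+\frac{q^2}{\Sigma_1}\Big)+cd\ \ge\ T\Big(w_0+\frac1{w_0}\Big)\ge2T .$$
Here $d=\lim h(\Pi)-w_0\mathcal T(u)-\Sigma_1/w_0\ge0$ is the amount of $h$ lost in the limit. Equality holds throughout. Hence $w_0=1$, $\mathcal T(u)=T$, $\Sigma_1=q$ and $d=0$. ∎

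Along any sequence as in Lemma 4, the left sides of (6) tend to zero. Arguing by contradiction, we obtain the barrier.

**Corollary.** *There is $\beta\in(0,\delta]$ such that, for all large $R$ and all $k\in I$, $\inf_KF\le2T+\beta/2$, and every $u\in K$ with $F(u)\le2T+\beta$ satisfies (6) with the right sides halved.*

## 4 Solutions and results

### 4.1 Existence and stability

**Theorem 1.** *Assume (H), and let $\alpha$ range over a compact subinterval of $(\alpha_*,\pi/2)$. For every sufficiently large integer $m$ and every such $\alpha$, there is a vorton with vortex winding $n$ and charge $Q=4\pi m\Sigma\sin^2\alpha$ with the following properties.*

1. *$Z_1>0$ off the axis, and $Z_2>0$.*
2. *As $m\to\infty$, its radius is $R(1+o(1))$, its frequency is $(m/R)(1+o(1))$, and its mass is $\sqrt{8\pi TJ}\,(1+o(1))$. Along subsequences its cross-section converges strongly to a ground string at latitude $\alpha$.*
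3. *It minimizes $F$ in $K$, and the set of minimizers is orbitally stable under axisymmetric perturbations, in the sense of Step 3 below.*

*Proof.* **Step 1: the minimum is attained.** Fix a large $R$ and a minimizing sequence $u_j$ in $K$. After translations in $z$, we may assume that the centres converge to a point $P$ and that the fields have a local limit $u$ on $\Pi$.

The first condition in (6) holds for $u$ by lower semicontinuity. The second holds because the flux weighted by a cutoff around $B_L(P)$ converges, while the remaining flux is $O(\tau)$. By (8), $S(u)=q+O(\tau)$. Thus $u\in K$, and $\nu=kq/S(u)$ is admissible.

The integral of $wZ_1^2$ converges on bounded sets, including those that meet the axis, because
$$\int_{w<s}wZ_1^2\le s^2\int Z_1^2/w .$$
Use (7), lower semicontinuity inside $B_\ell(P)$, and Lemma 2 outside. Letting $\ell\to\infty$,
$$\lim F(u_j)\ge F(u)+c\,\big[\lim h(u_j;\Pi)-h(u;\Pi)\big].$$
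The bracket is nonnegative. So $u$ is a minimizer, and the convergence is strong.

**Step 2: the minimizer is a smooth solution.** By the Corollary, the constraints are not active. Hence $u$ solves the field equations in $r>0$, with $\omega=kq/S$. Also $\rho\le1$, since otherwise moving $\phi$ slightly towards $\phi/\max(1,\rho)$ would lower $F$.

Replacing $Z_i$ by $|Z_i|$ changes neither $F$ nor the constraints. By Lemma 4 and $\cos\alpha>0$, neither component vanishes identically when $R$ is large. The strong maximum principle makes both positive.

For integer $m$, regard the fields as defined on $\mathbb R^3$. The magnetic field is azimuthal, square integrable and divergence free. It therefore has an axisymmetric Coulomb potential in $\dot H^1(\mathbb R^3)$, which is gauge equivalent to $A$ because $\Pi$ is simply connected. In this gauge all fields lie in $H^1_{\rm loc}(\mathbb R^3)$.

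The axis has zero capacity, so the equations hold across it. The equations for $A_0$ and $A_\varphi$ hold because the corresponding currents vanish. Since $\rho\le1$ and $\chi\in L^6$, elliptic regularity gives $A,\phi,\chi\in H^2_{\rm loc}$, and then smoothness.

By (4) and (8), $\phi$ winds $n$ times around the core. Property 2 follows from Lemma 4, since $4\pi RT=\sqrt{8\pi TJ}$.

**Step 3: stability.** Consider time-dependent solutions in which $\phi$, $\chi^3$ and the four cylindrical components of $A_\mu$ are independent of $\varphi$, and $\chi^1+i\chi^2=\xi(r,z,t)e^{im\varphi}$ with $\xi$ complex. We assume that they are continuous in the energy norm and conserve their energy $E'$ and charge $Q'$. Set
$$u(t)=(\phi,A_r,A_z,|\xi|,\chi^3).$$
Drop the nonnegative terms not contained in $F$, and use $|\nabla|\xi||\le|\nabla\xi|$ and $Q'^2\le4\|\xi\|_2^2\|\dot\xi\|_2^2$. This gives
$$E'\ge2\pi R\,\min(1,Q'^2/Q^2)\,F(u(t)).$$

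If the initial data are close to the vorton, then $u(0)\in K$ and $F(u(t))<2T+\beta$ at all times. By continuity and the Corollary, $u(t)$ never leaves $K$.

Now let a sequence of initial data tend to the vorton, and choose arbitrary times $t_j$. Then $u_j(t_j)$ is a minimizing sequence in $K$, and the dropped terms tend to zero. By Step 1, a subsequence converges strongly to a minimizer, up to gauge transformations and translations in $z$. This is the asserted stability. ∎

### 4.2 The limiting latitude

The worldsheet model allows every latitude, but the field theory does not. The obstruction is the frequency condition, whose role for Abelian vortons is discussed in [4, 8].

**Theorem 2.** *Every vorton satisfies*
$$\omega^2\le M^2,\qquad\omega^2\int Z_1^2\,d^3x=\int\big(|D_z\phi|^2+|\partial_zZ|^2+U\big)\,d^3x.\tag{10}$$
*Consequently, if vortons of radii tending to infinity have cross-sections that converge strongly to a ground string at latitude $\alpha$, then $\sin^2\alpha\ge T/(2M^2\Sigma)$.*

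*Proof.* Finite energy, boundedness of $\phi$ and (1) give $W-M^2\in L^2(\mathbb R^3)$. The function $Z_1e^{im\varphi}\in H^1$ is an eigenfunction of $-\nabla^2+W-M^2$ with eigenvalue $\omega^2-M^2$. Koch and Tataru [17] proved that a Schrödinger operator on $\mathbb R^d$ with potential in $L^{(d+1)/2}$ has no positive eigenvalue. With $d=3$ this gives $\omega^2\le M^2$.

The spatial stress tensor is integrable, and it is divergence free because the solution is stationary. Test this against the vector field $(x,y,0)$ times a cutoff of growing radius. The result is $\int(T_{xx}+T_{yy})=0$. For our ansatz,
$$T_{xx}+T_{yy}=2\big(\omega^2Z_1^2-|D_z\phi|^2-|\partial_zZ|^2-U\big),$$
which proves (10).

Finally, divide (10) by the circumference and pass to the limit. By (5),
$$M^2\Sigma\sin^2\alpha\ge T/2 .\qquad∎$$

### 4.3 Lifting of the degeneracy

For a ground string, let $H_0=-\nabla^2+W$ on $\mathbb R^2$. Then $H_0f=0$ with $f>0$, and the essential spectrum of $H_0$ is $[M^2,\infty)$. So $f$ is a simple ground state, separated by a gap, and it decays exponentially.

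Let $x$ be the first coordinate, with origin chosen so that $\int xf^2=0$. Define the polarizability of the condensate by
$$\mathcal K=\langle xf,H_0^{-1}xf\rangle .$$
Since $\langle xf,H_0xf\rangle=\Sigma$, the Cauchy–Schwarz and Heisenberg inequalities give
$$\mathcal K\ge\frac{(\int x^2f^2)^2}{\Sigma}\ge\frac{\Sigma^3}{16T^2}>0 .$$

**Theorem 3.** *Consider two vortons of Theorem 1 with the same $J$, windings $m_1<m_2$ and latitudes $\alpha_1>\alpha_2$. Their masses satisfy*
$$E_1-E_2=\frac{4\pi T\mathcal K_*}{\Sigma}\,\frac{m_2^2-m_1^2}{R^3}=\frac{2\pi T^2\mathcal K_*}{\Sigma^2R}\big(\cot^2\alpha_2-\cot^2\alpha_1\big).\tag{11}$$
*As $J\to\infty$, the number $\mathcal K_*$ stays bounded, and its limit points lie between the infimum and the supremum of $\mathcal K$ over ground strings. In particular, $E_1>E_2$ for large $J$. If the ground string is round and unique up to symmetries, then $\mathcal K_*\to\mathcal K$.*

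The statement is uniform in $m_1$ and $m_2$, so it includes neighbouring windings.

*Proof.* **Step 1: an exact derivative.** Fix $R$ and let $\mathcal E(k)=\min_KF$. Steps 1 and 2 of Theorem 1 provide minimizers on $\Pi$ for all real $m$. Since $k^2q^2=T^2/(4k^2)$, and both $\int Z_1^2/w$ and $1/S$ are bounded on minimizers, $\mathcal E$ is Lipschitz. Wherever it is differentiable, its derivative equals $\partial_kF$ at any minimizer:
$$\mathcal E'(k)=-\frac{2\mathcal D}{k},\qquad \mathcal D=\int wVZ_1^2.\tag{12}$$
We will prove that, along any convergent subsequence of minimizers as in Lemma 4,
$$R^2\mathcal D\to4k^4\sin^2\!\alpha\;\mathcal K=\frac{2k^2T}{\Sigma}\,\mathcal K.\tag{13}$$
Every sequence of minimizers with $R\to\infty$ has such a subsequence. Integrating (12) from $k_1$ to $k_2$ then gives (11), where $\mathcal K_*$ is an average of $R^2\mathcal D\Sigma/(2k^2T)$.

**Step 2: decay.** We use the hole-filling argument of [18]. Put $h(\ell)=h(\Pi\setminus B_\ell(P))$ for $L\le\ell\le R/2$. Suppose that the energy on $\partial B_\ell(P)$ is below a small fixed constant. Cut there and keep the inside. By the Corollary and (8), the result $u'$ lies in $K$.

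The number $\nu=kq/\sqrt{S(u)S(u')}$ is admissible, and
$$0\le F(u')-F(u)=G_\nu(u';\Pi)-G_\nu(u;\Pi).$$
The two configurations agree inside the circle, so Lemma 2 gives
$$c\,h(\ell)\le C\oint_{\partial B_\ell(P)}e\le-Ch'(\ell).$$
If the energy on the circle exceeds the fixed constant, the same inequality holds because $h$ is bounded. Hence
$$h(\ell)\le Ce^{-c\ell}\qquad(\ell\le R/2).\tag{14}$$

**Step 3: localization.** Let $\vartheta$ be a smooth cutoff equal to $1$ on $B_{R/4}(P)$ and supported in $B_{R/3}(P)$. Put $Y_i=\vartheta Z_i$, and use the scalar product of $L^2(w\,dr\,dz)$, in which $H$ is symmetric. Write $\simeq$ for equality up to $O(e^{-cR})$. By (3) and (14),
$$HY_1\simeq VY_1,\qquad HY_2\simeq0,\qquad\mathcal D\simeq\langle Y_1,VY_1\rangle,\qquad\langle Y_2,VY_1\rangle\simeq0.\tag{15}$$
The last relation follows from the first two by symmetry.

Let $x=r-r(P)$. On the support of $\vartheta$, the function $R\,(V-V(P))$ is bounded by $C|x|$, and it converges locally to $2k^2x$. The last relation in (15) then fixes the limit of $RV(P)$. Using (14) to control the tails, we find
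$$RVY_1\to2k^2\sin\alpha\,(x-\bar x)f\quad\text{in }L^2,\qquad\bar x=\frac1\Sigma\int xf^2.\tag{16}$$

**Step 4: the spectral gap.** We claim that, for large $R$,
$$\langle\zeta,H\zeta\rangle\ge c\|\zeta\|_{H^1}^2\qquad\text{for all }\zeta\in H^1_0(B_{R/3}(P))\text{ with }\zeta\perp Y_2 .$$
Otherwise there are normalized $\zeta_j$ with $\limsup\langle\zeta_j,H\zeta_j\rangle\le0$. Their weak limit is orthogonal to $f$, because $Y_2\to f\cos\alpha\ne0$.

The potentials $W-M^2$ converge in $L^2$, so their contribution passes to the limit. The gap of $H_0$ then forces the weak limit to vanish. It follows that $\int w(|\nabla\zeta_j|^2+M^2\zeta_j^2)\to0$, a contradiction.

Now write $Y_1=sY_2+\zeta$ with $\zeta\perp Y_2$. The coefficient $s$ is bounded, and $H\zeta\simeq VY_1$ by (15). The gap and (16) bound $R\zeta$ in $H^1$. Its weak limit is therefore $2k^2\sin\alpha\,H_0^{-1}[(x-\bar x)f]$. Finally $\mathcal D\simeq\langle\zeta,VY_1\rangle$ by (15), and (13) follows. ∎

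### 4.4 Stability of the equator

The integral in (12) also controls the perturbation examined numerically in [1]. The next statement needs neither (H) nor the thin limit. It is the field theory counterpart of Carter's worldsheet criterion [11].

**Proposition 2.** *An equatorial vorton with $\int(\omega^2-m^2/r^2)Z_1^2\,d^3x\le0$ is linearly unstable.*

*Proof.* The perturbation $\delta\chi^3$ decouples at linear order and obeys $(\partial_t^2+H)\,\delta\chi^3=0$. By (3),
$$\langle Z_1,HZ_1\rangle=\int VZ_1^2\,d^3x\le0 .$$
If $H$ were nonnegative, this would force $HZ_1=0$. Then $VZ_1=0$, which is impossible. So $H$ has negative spectrum. Its essential spectrum is $[M^2,\infty)$, so it has a negative eigenvalue, and the corresponding mode grows exponentially. ∎

Thus an Abelian vorton that is magnetic or chiral on average becomes unstable when it is embedded in the $SO(3)$ model.

## 5 Conclusion

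The $U(1)\times SO(3)$ model has exact vortons in which all three components of the triplet are present, and they are stable under axisymmetric perturbations. For large $m$ they fill the window
$$\frac{2\pi T}{M^2}<\frac Qm<4\pi\Sigma .$$
At the upper end they approach the equator, and at the lower end their frequency approaches the triplet mass. The window is bounded and can be empty, which may explain why the search in [1] did not meet them. Their masses follow the Regge law at leading order, and the degeneracy in $m$ is lifted according to (11), confirming the expectation of [1].

Some questions remain open. We have not treated perturbations that break axial symmetry or the end point $\alpha=\alpha_*$, and our lower bound on $m$ is not explicit. For the quartic coupling $p=1$, the examples of Proposition 1 have large vortex winding. For a bound unit string with that coupling, Theorems 1 and 2 reduce the existence of thin off-equator vortons to comparing $T$ with $2M^2\Sigma$, a comparison we have not decided.
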